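\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\begin{document}

\title[Class groups with polynomially many small invariant factors]{A characterization of class groups with polynomially many small invariant factors via sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Krull monoids, class groups, arithmetical characterizations, sets of lengths, zero-sum sequences}
\subjclass[2020]{11B30, 11R27, 13A05, 13F05, 20M13}

\begin{abstract}
Consider a Krull monoid with finite class group $G$ and with prime divisors in all classes. Its system of sets of lengths is conjectured to determine $G$, with two pairs of small exceptions. This is known for groups of rank at most two and for the groups $C_n^r$. We prove it for all groups $G=F\oplus C_n^s$ of rank $r\ge 2$, where $s\ge1$, $F$ is any finite abelian group whose exponent $m$ divides $n$, and $n\ge (mr)^C$ with an absolute constant $C$. Thus the rank may grow like a power of the exponent $n$, and the order of $F$ may be exponential in a power of $n$. The proof compares the numbers of periods of long sets of lengths which two groups can produce.
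\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{1}

Let $H$ be a Krull monoid whose class group $G$ is finite and has a prime divisor in each class, for instance the monoid of nonzero integers of a number field. For $a\in H$ we write $\mathsf L(a)$ for the set of all $k$ such that $a$ is, up to a unit, a product of $k$ irreducible elements. The system $\mathcal L(H)=\{\mathsf L(a)\mid a\in H\}$ equals the corresponding system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$ (\cite[Section 3.4]{GH}). The Characterization Problem asks for the converse.

\begin{enumerate}
\item[] Let $G$ be a finite abelian group with Davenport constant $\mathsf D(G)\ge 4$. Is every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ isomorphic to $G$?
\end{enumerate}

The answer is expected to be yes. It is yes for cyclic groups and elementary $2$-groups (\cite[Section 7.3]{GH}) and for groups of rank two (\cite{Sc,GS}). Geroldinger and Zhong \cite{GZ} treated $C_n^r$ for $r\le (n+2)/6$, so that the rank may grow with the exponent and the Davenport constant need not be known. Zhong enlarged this range in \cite{Zh1,Zh2} and recently settled all groups $C_n^r$ in \cite{Zh3}. These proofs rest on the differences and the elasticities of long sets of lengths. If the rank is small compared with the exponent $n$, then the differences reveal $n$ and the largest $s$ for which $C_n^s$ embeds in the group (\cite[Theorem 1.2]{Zh1}). This leaves the task of identifying a complement of $C_n^s$. We do so under bounds which are polynomial in the rank and in the exponent of the complement.

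\begin{theorem}\label{1.1}
Let $\varepsilon=10^{-7}$. There is an absolute constant $n_0$ with the following property. Let $G=F\oplus C_n^s$, where $s\in\N$, $n\ge n_0$, and $F$ is a finite abelian group with $\exp(F)\mid n$, and suppose that
\[
\mathsf r(G)\le n^{\varepsilon}\qquad\text{and}\qquad \exp(F)\le n^{\varepsilon}.
\]
Then every abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ is isomorphic to $G$.
\end{theorem}

For $\mathsf r(G)\ge2$, the three size conditions hold as soon as $n\ge(\mathsf r(G)\exp(F))^C$, with an absolute constant $C$. Nothing further is assumed on the order, the structure, or the Davenport constant of $F$. For example, the theorem covers $C_2^a\oplus C_n^s$ for large even $n$ and $a+s\le n^\varepsilon$, and it covers all groups of large exponent $n$ with $\mathsf D(G)\le n-1+n^\varepsilon$. It does not settle the Characterization Problem in general, since it says nothing on groups with larger rank or with an invariant factor strictly between $n^\varepsilon$ and $n$. We have not tried to optimize $\varepsilon$.

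We do not exhibit a set of lengths which separates two groups, but show by counting that one exists. Section \ref{2} collects the tools. In Section \ref{3} we study long sets of lengths modulo $n-s-1$, the minimal distance which is also used in \cite{Sc,GZ,Zh1}, and translate their residues into a coloring problem over $F$. Section \ref{4} gives an upper bound for the number of patterns that can arise. In Section \ref{5} a random construction almost attains this bound. This forces a second group with the same sets of lengths to imitate the construction term by term, and the linearity test of Blum, Luby, and Rubinfeld \cite{BLR} turns the imitation into an isomorphism.

\section{Background on zero-sum sequences and auxiliary results}\label{2}

We follow the notation of \cite{GH}. For integers $a,b$ we set $[a,b]=\{x\in\Z\mid a\le x\le b\}$, and $\log$ is the natural logarithm. Let $G$ be a finite abelian group and $G_0\subset G$. A sequence over $G_0$ is an element $S=g_1\cdot\ldots\cdot g_\ell$ of the free abelian monoid $\mathcal F(G_0)$. It has length $|S|=\ell$, sum $\sigma(S)$, multiplicities $\mathsf v_g(S)$, and cross number $\mathsf k(S)=\sum_i1/\ord(g_i)$. The sequences with sum zero form the monoid $\mathcal B(G_0)$. Its atoms are the minimal zero-sum sequences, $\mathsf D(G)$ is the largest length of an atom over $G$, and $\mathcal L(G)=\{\mathsf L(B)\mid B\in\mathcal B(G)\}$. The set $G_0$ is half-factorial if $|\mathsf L(B)|=1$ for all $B\in\mathcal B(G_0)$, equivalently, if all its atoms have cross number $1$. Otherwise, $\min\Delta(G_0)$ is the least positive difference of two lengths of a common element. We call $G_0$ an LCN-set if all its atoms have cross number at least $1$.

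\begin{proposition}\label{2.1}
Let $G$ be a finite abelian group of exponent $n$ and rank $r$. In 2.--4. suppose that $|G|\ge3$.
\begin{enumerate}
\item $\log_2|G|<\mathsf D(G)\le n(1+\log|G|)$, and proper subgroups of $G$ have a smaller Davenport constant.
\item If $G'$ is an abelian group with $\mathcal L(G')=\mathcal L(G)$, then $G'$ is finite and $\mathsf D(G')=\mathsf D(G)$. Hence $G\cong G'$ if one of them embeds in the other.
\item Every non-half-factorial {\rm LCN}-set $G_0\subset G$ has $\min\Delta(G_0)\le n/2+r-2$.
\item Let $s$ be maximal such that $C_n^s$ embeds in $G$, and suppose that $r+s\le n-2$ and $G\not\cong C_{2r+2}^r$. If $\mathcal L(G')=\mathcal L(G)$, then $\exp(G')=n$ and $C_n^s$ embeds in $G'$.
\end{enumerate}
\end{proposition}

\begin{proof}
For 1. see \cite[Sections 5.1 and 5.5]{GH}, and for 2. see \cite[Proposition 7.3.1 and Theorem 7.4.1]{GH}. Item 3. is contained in \cite[Proposition 3.7]{GZ}, and 4. in \cite[Theorem 1.2]{Zh1}.
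\end{proof}

We need three further lemmas. The first sets aside a short part of a sequence which can stand in for all other terms.

\begin{lemma}\label{2.2}
Let $A$ be a finite abelian group, $D,L\in\N$ with $D\ge\mathsf D(A)$, and $(g_x)_{x\in X}$ a finite family in $A$. There are $X_0\subset X$ with $|X_0|\le2L^2D^4$ and disjoint sets $Z_1,\ldots,Z_L\subset X_0$ such that, for each $l$, every element of $\langle g_x\mid x\in X\setminus X_0\rangle$ is the sum over a subset of $Z_l$ with fewer than $D$ elements.
\end{lemma}

\begin{proof}
Set $M=LD$ and let $Y\subset X$ with $|Y|=M^2D+1$. Split $Y$ at random into a singleton $\{x\}$ and $M$ sets of size $MD$. In any family, fewer than $D$ members belong to no zero-sum subfamily. So a given one of the $M$ sets fails to have a subset with sum $-g_x$ with probability at most $(D-1)/(MD+1)<1/M$. Hence, for some $x\in Y$, there are $M$ disjoint subsets of $Y$ with sum $-g_x$.

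Start with $A_0=\{0\}$. As long as possible, choose such a set $Y$ among the unused indices whose elements lie outside $A_0$, and adjoin the resulting $g_x$ to $A_0$. This stops after at most $\log_2|A|<D$ rounds. Let $X_0$ consist of the sets $Y$ and of the remaining indices whose elements lie outside $A_0$. Then $|X_0|\le D(M^2D+1)\le 2L^2D^4$. From each round, put $D$ of the $M$ subsets into each $Z_l$. A shortest representation of an element of $A_0$ as a sum of the generators $-g_x$ is zero-sum free, so it has fewer than $D$ summands. Thus every element of $A_0$ is a subset sum of $Z_l$, and a smallest such subset has fewer than $D$ elements.
\end{proof}

\begin{lemma}\label{2.3}
Let $A$ be a finite abelian group of exponent $q\ge2$. Let $(V_b)$ be a finite family of subgroups with epimorphisms $\chi_b\colon V_b\to\Z/q\Z$ such that $V_b\cap V_{b'}\subset\ker\chi_b$ whenever $b\ne b'$. Then $\sum_b|V_b|\le\frac q{q-1}|A|$. If $q$ is not prime, then $\sum_b|V_b|\le\frac78|A|$, unless the family consists of $A$ alone.
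\end{lemma}

\begin{proof}
Consider first subgroups of any finite abelian group, with homomorphisms that satisfy the intersection condition and have images of order $u\ge2$. The sets $V_b\setminus\ker\chi_b$ are disjoint and miss $0$, so the densities of the $V_b$ have sum less than $u/(u-1)$. If there are at least two subgroups, then each has density at most $1/u$, because $V_{b'}/(V_b\cap V_{b'})$ has order at least $u$. In particular, the first claim holds.

Let $q$ be composite with smallest prime divisor $p$. We may assume that there are at least two subgroups. Let $x_b$ be the density of $pV_b$ in $pA$ and $y_b$ that of the $p$-torsion $V_b[p]$ in $A[p]$. Then $|V_b|/|A|=x_by_b$. The first paragraph applies to the $pV_b$ with $u=q/p$ and, as $q=\exp(A)$, to the $V_b[p]$ with $u=p$. If $q\ne4$, then $\sum x_by_b\le\frac13\sum y_b\le\frac23$. If $q=4$, then at most three $y_b$ equal $\frac12$ and the others are at most $\frac14$, whence $\sum x_by_b\le\frac14\sum x_b+\frac14\cdot\frac32\le\frac78$.
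\end{proof}

We use McDiarmid's inequality \cite{McD}: if a function of $T$ independent random variables changes by at most $c$ when one variable is changed, then it deviates from its mean by at least $u$ in a given direction with probability at most $e^{-2u^2/(Tc^2)}$. The construction of $\psi$ in the next proof is the argument of \cite{BLR}.

\begin{lemma}\label{2.4}
Let $A$ and $A_0$ be finite abelian groups, $A'\subset A$ a subgroup which has no epimorphism onto $A_0$, $C$ a coset of $A'$, and $\Psi\colon A\to A_0\oplus\Z$ a map. Choose $h_1,\ldots,h_T\in C$ uniformly and independently, where $T\ge2$. The probability that both of the following hold is at most $e^{-T/20000}$.
\begin{enumerate}
\item[(a)] At least $99\%$ of the pairs $l<l'$ satisfy $\Psi(h_l+h_{l'})=\Psi(h_l)+\Psi(h_{l'})$.
\item[(b)] For every coset $C_0$ of a proper subgroup of $A_0$ and every $i\in\Z$, fewer than $0.7\,T$ indices $l$ satisfy $\Psi(h_l)\in C_0\times\{i\}$.
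\end{enumerate}
\end{lemma}

\begin{proof}
If $\Psi(h+h')=\Psi(h)+\Psi(h')$ holds for at most $98\%$ of all $(h,h')\in C^2$, then McDiarmid's inequality with $c=2/T$ bounds the probability of (a) as required. Suppose the contrary, and let $w\in A'$. For at least $96\%$ of all $(h,h')$, both $\Psi(h+w)+\Psi(h')$ and $\Psi(h)+\Psi(h'+w)$ equal $\Psi(h+h'+w)$. Hence $\Psi(h+w)-\Psi(h)$ takes one value $\psi(w)$ for at least $96\%$ of all $h\in C$. Given $w,w'$, there is an $h$ for which this holds at $(h,w)$, $(h+w,w')$, and $(h,w+w')$, so $\psi$ is a homomorphism. Its image is finite and thus a proper subgroup of $A_0$. By averaging, some $h$ satisfies $\Psi(h+w)=\Psi(h)+\psi(w)$ for at least $96\%$ of all $w$. Therefore (b) has probability at most $e^{-2(0.26)^2T}$.
\end{proof}

\section{Periods of long sets of lengths}\label{3}

\begin{center}
\it From now on, let $K$ be an integer exceeding a sufficiently large absolute constant,\\
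and let $s\in[1,K]$ and $n\in[K^{50000},2^K]$.
\end{center}

We set $d=n-s-1$, $I=[0,s]$, and $D=K^4$. A finite abelian group is called {\it small} if its exponent and its rank are at most $K$. By Proposition \ref{2.1}.1, all groups of exponent at most $K$ and rank at most $2K^2$ have Davenport constant at most $D$.

A {\it frame} in a finite abelian group is a tuple $(e_0,\ldots,e_s)$ with sum zero which generates a subgroup $N\cong C_n^s$. The atoms over a frame are $U=e_0\cdot\ldots\cdot e_s$ and the $e_i^n$. For a sequence $S$ over the frame we set
\[
\varphi(S)=\big(|S|+d\,\mathsf v_{e_0}(S)\big)/n .
\]
Then $\varphi$ is additive, and it is congruent to $1$ modulo $d$ on each of these atoms.

Let $B$ be a sequence with $\sigma(B)\in N$. We regard its terms as distinguishable from each other and from all frame elements added to it. A {\it completion} of $B$ consists of a decomposition $B=T_1\cdot\ldots\cdot T_k$ into nonempty sequences and of sequences $S_1,\ldots,S_k$ over the frame such that all $T_lS_l$ are atoms. Its {\it value} is $\sum_l(1-\varphi(S_l))\in\R/d\Z$, and $\mathcal D(B)$ is the set of all values. If $S$ is a sequence over the frame with $\sigma(BS)=0$ and with all multiplicities at least $n|B|$, then every completion extends to a factorization of $BS$, and every factorization arises in this way. Hence
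\begin{equation}\label{e1}
\mathsf L(BS)\bmod d\ =\ \varphi(S)+\mathcal D(B).
\end{equation}
In particular, the elements of $\mathcal D(B)$ differ by integers. A finite subset of $\R/d\Z$ is called {\it narrow} if it lies in an arc of length less than $d/2$. A nonempty narrow set is not invariant under any nonzero translation.

\begin{lemma}\label{3.1}
Let $F'$ be small with $\exp(F')\mid n$, let $G'=F'\oplus C_n^s$, and let $G$ be a finite abelian group with a frame and with $\mathcal L(G)\subset\mathcal L(G')$. If $B$ is a sequence over $G$ as above and $\mathcal D(B)$ is narrow, then there are a frame in $G'$ and $B'\in\mathcal B(G')$ such that $\mathcal D(B')$ is a translate of $\mathcal D(B)$.
\end{lemma}

\begin{proof}
By \eqref{e1} there are $B_1,B_2,\ldots\in\mathcal B(G')$ whose sets of lengths have diameters tending to infinity and reduce modulo $d$ to translates of $\mathcal D(B)$. Passing to a subsequence, we may assume that each multiplicity is constant or strictly increasing. Let $G_0$ be the set of elements of the second kind. A factorization of $B_l$ has at most $|B_1|$ atoms which are not over $G_0$. If $G_0$ were half-factorial, all lengths of $B_l$ would thus be within a bounded distance of $\mathsf k(B_l)$. So $G_0$ is not half-factorial.

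Let $C\in\mathcal B(G_0)$. Then $B_1C$ divides some $B_l$, and $\mathsf L(B_1)+\mathsf L(C)\subset\mathsf L(B_1C)$. Hence $\mathsf L(B_1C)$ reduces to a translate of $\mathcal D(B)$, and by narrowness $\mathsf L(C)$ lies in one class modulo $d$. By Proposition \ref{2.1}.3, there is an atom $U$ over $G_0$ with $\mathsf k(U)<1$.

The structure of such atoms is known (compare \cite[Lemma 2.6]{Zh2}), and we include the short argument. Since $n$ and $n\mathsf k(U)$ are lengths of $U^n$ and $n<2d$, each of them has cross number $(s+1)/n$. So all lengths of $U^d$ are at most $d$, hence equal to $d$, and all atoms dividing $U^d$ have cross number $(s+1)/n$. Therefore $d\,\mathsf v_g(U)<\ord(g)$ for all $g$, and $U=e_0\cdot\ldots\cdot e_s$ with distinct elements of order $n$. As this holds for every atom of cross number less than $1$, the only atom dividing $U^d$ is $U$.

Assume that the map $(\Z/n\Z)^s\to G'$ given by $e_1,\ldots,e_s$ has a kernel element of prime order $p$. Its $p-1$ nonzero multiples give zero-sum sequences not dividing $U^d$, so each has an entry in $[n-s,n-1]$. This implies $n/p\le s$ and $p-1\le s^2$, which contradicts $n\ge K^{50000}$. Thus $(e_0,\ldots,e_s)$ is a frame. By \eqref{e1}, applied with a high power of $U$, we may take $B'=B_1$.
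\end{proof}

We now pass to a combinatorial setting. Write $\|u\|$ for the distance from $u\in\R/n\Z$ to $0$, and define $\iota\colon\Z^9\to\Z/n\Z$ by $\iota(z)=\sum_{j=1}^9z_jK^{5000j}$. Then
\begin{equation}\label{e2}
K^{4999}\le\|\iota(z)\|\le n/10\qquad\text{if }\ 0<\max_j|z_j|\le K^{600}.
\end{equation}
A {\it coloring} of a finite set $X$, whose elements we call terms, is a map $\xi\colon X\to I$. Let $F$ be a finite abelian group and $W\subset[0,K^{500}]^9$.

We call $W$ {\it constructible} over $F$ if there are a set $X$ with $|X|\le K^{90}$, elements $h_x\in F$ with $\sum_xh_x=0$, and weights $w_{x,i}\in\N_0^9$ for $x\in X$, $i\in I$, with $w_{x,0}=0$, such that
\[
W=\Big\{\sum_xw_{x,\xi(x)}\ \Big|\ \xi\text{ is a coloring with }\sum_{\xi(x)=i}h_x=0\text{ for all }i\in I\Big\}.
\]

For the second notion, consider a finite set $X$, elements $h_x\in F$, a {\it base coloring} $\beta$, and elements $p_{x,i}\in\Z/n\Z$ with $p_{x,\beta(x)}=0$. Let $g_{x,i}\in F^I$ be the vector with $h_x$ in position $i$ minus the vector with $h_x$ in position $\beta(x)$. For a coloring $\xi$ of a subset of $X$ we set $g(\xi)=\sum_xg_{x,\xi(x)}$ and $p(\xi)=\sum_xp_{x,\xi(x)}$. A coloring $\xi$ of $X$ is {\it balanced} if $g(\xi)=0$. These data form a {\it model} of $W$ over $F$ if they come with a map $\Phi$ from the balanced colorings onto $W$ such that $\Phi(\beta)=0$ and
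\begin{equation}\label{e3}
\big\|p(\xi)-p(\xi')-\iota\big(\Phi(\xi)-\Phi(\xi')\big)\big\|\le K^{100}\,|\{x\mid\xi(x)\ne\xi'(x)\}|
\end{equation}
for all balanced $\xi,\xi'$. No bound on $|X|$ is imposed here.

\begin{proposition}\label{3.2}
Let $F$ be a finite abelian group and $F'$ a small group with $\exp(F')\mid n$. If $\mathcal L(F\oplus C_n^s)\subset\mathcal L(F'\oplus C_n^s)$, then every set which is constructible over $F$ has a model over $F'$.
\end{proposition}

\begin{proof}
We begin with a computation for any frame. Let $T$ be a sequence with $\sigma(T)=\sum_jy_je_j$. The zero-sum free sequences over the frame with sum $-\sigma(T)$ are the sequences $S(T,i)$, $i\in I$, in which $e_j$ has the multiplicity in $[0,n-1]$ congruent to $y_i-y_j$. For $\mu(T,i)=1-\varphi(S(T,i))$ we have
\begin{equation}\label{e4}
\tfrac nd\,\mu(T,i)\equiv y_0-y_i+\tfrac nd\big(1-|S(T,i)|/n\big)\pmod n,
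\end{equation}
and the last summand has absolute value at most $2s$. We call $T$ a {\it block} if it is a minimal zero-sum sequence modulo $N$. Then all $T\,S(T,i)$ are atoms. A completion is {\it fine} if all its $T_l$ are blocks.

Let $W$ be constructible over $F$. Take a frame in $C_n^s$ and let $B$ have the terms $h_x-\sum_i\iota(w_{x,i})e_i$. A completion has $S_l=S(T_l,i_l)$ for suitable $i_l$, and giving $T_l$ the color $i_l$ yields a coloring whose classes have sum zero in $F$. Every such coloring comes from a fine completion. By \eqref{e4}, each point of $\frac nd\mathcal D(B)$ is within $2K^{91}$ of a point of $\iota(W)$, and conversely. So $\mathcal D(B)$ is narrow and has at most $K^{4600}$ elements.

Lemma \ref{3.1} provides a frame in $G'=F'\oplus C_n^s$ and a sequence $B'$ with $\mathcal D(B')=\delta+\mathcal D(B)$. We now work with this frame. Since $\exp(G')=n$, its span $N$ has a complement, which we may identify with $F'$. Thus blocks have length at most $D$. A block is called {\it plain} if its sum lies in $\{0,e_0,\ldots,e_s\}$.

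\begin{enumerate}
\item[{\bf A1.}] In any decomposition of $B'$ into blocks, at most $K^{4601}$ blocks are not plain.
\end{enumerate}

{\it Proof of {\bf A1}.} If $B'$ is a product of sequences $T$ with sums in $N$, then $\mathcal D(B')$ contains the sumset of the $\mathcal D(T)$. By narrowness, each summand with at least two elements enlarges the sumset. So fewer than $K^{4600}$ of the $T$ have $|\mathcal D(T)|\ge2$.

Let $T$ be a non-plain block with $|\mathcal D(T)|=1$, and view $y_0,\ldots,y_s$ as points of $\Z/n\Z$. If $y_{i'}=y_i+u$ is the next point after $y_i$, with $u\ge1$, and occurs $m$ times, then $S(T,i)U^u$ is the product of $S(T,i')$ and of $m$ atoms $e_j^n$. Hence $u\equiv m\pmod d$. The gaps $u$ add up to $n$ and the numbers $m$ to $n-d$, so $u=m$ for all gaps but one. After a common shift we therefore have $y_j\in[0,s]$ for all $j$, some $y_i$ is zero, and $\max_jy_j$ is the number of nonzero $y_j$. As $T$ is not plain, two coordinates $y_j,y_{j'}$ are nonzero.

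If two such blocks $T,T'$ have the same triple $(i,j,j')$, then $S(T,i)S(T',i)$ is the product of $S(TT',i)$ and of $m\in[2,s]$ atoms $e_l^n$. The sequence $TT'S(TT',i)$ is a product of $k\in[1,2D]$ atoms. This gives two completions of $TT'$ whose values differ by $k+m-2\in[1,d-1]$. Pairing off such blocks, we see that the number of non-plain blocks is at most $3K^{4600}+(s+1)^3$. \qed(Proof of {\bf A1})

\begin{enumerate}
\item[{\bf A2.}] Each element of $\mathcal D(B')$ is within $K^{4602}$ of the value of a fine completion.
\end{enumerate}

{\it Proof of {\bf A2}.} Let $TS$ be an atom of a completion such that $T$ is not a block, and split $T$ into blocks. None has sum $0$. A block $T_0$ with sum $e_j$ has $\mu(T_0,i)\equiv\varphi(e_j)\pmod d$ for all $i$. Let $\widetilde S$ be obtained from $S$ by appending the sums of the plain blocks. If all blocks are plain, then $\widetilde S$ is an atom, so completing the blocks separately does not change the value. Otherwise, let $T_1,\ldots,T_m$ be the non-plain blocks. Then $\widetilde S$ is zero-sum free, so $\widetilde S=S(T_1\cdot\ldots\cdot T_m,i)$ for some $i$, and $\prod_lS(T_l,i)$ is the product of $\widetilde S$ and of $u\le sm$ atoms $e_j^n$. Completing all blocks separately with this $i$ changes the value by $m-1-u$, which is at most $sm$ in absolute value. Now sum over the atoms and use {\bf A1}. \qed(Proof of {\bf A2})

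\smallskip
Let $X$ index the terms $h_x+\sum_jy_{x,j}e_j$ of $B'$, where now $h_x\in F'$. Let $\xi$ be a coloring whose classes have sum zero in $F'$. Split each class into blocks, complete a block $T$ of color $i$ by $S(T,i)$, and let $\mu$ be the value. By \eqref{e2} there is a unique $\Phi(\xi)\in W$ with $\|\frac nd(\mu-\delta)-\iota(\Phi(\xi))\|\le2K^{91}$.

This does not depend on the splitting. Indeed, a block of a second splitting meets at most $D$ blocks of the first, and we can split their union anew so that this block appears. Repeating this, we reach the second splitting. By \eqref{e4}, each step changes $\frac nd\mu$ by at most $2s(D+D^2)$, so by \eqref{e2} it preserves $\Phi(\xi)$. The map $\Phi$ is onto $W$ by {\bf A2} and \eqref{e2}.

Choose $\beta$ with $\Phi(\beta)=0$ and set $p_{x,i}=y_{x,\beta(x)}-y_{x,i}$. The colorings considered above are then the balanced ones. If $\xi$ and $\xi'$ differ in $l\ge1$ terms, then a splitting for $\xi'$ arises from one for $\xi$ by replacing at most $l$ blocks with at most $lD$ blocks. By \eqref{e4}, the left side of \eqref{e3} is at most $4K^{91}+2sl(D+1)\le K^{100}l$.
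\end{proof}

\section{The number of sets having a model}\label{4}

We set $\tau=K^{80}$ and fix $\lambda\in[K^{400},K^{403}]$. For a nontrivial small group $A$ of exponent $m$ we define
\[
\Theta(A)=\frac{|A|}{m}\Big(\frac\lambda m\Big)^s\qquad\text{and}\qquad E_\lambda(A)=m\log\frac{e\,\Theta(A)}{m\tau}.
\]

\begin{center}
\it In this section, let $F'$ be a nontrivial small group of exponent $q'$,\\
let $q\in[1,K]$ and $\nu\in\{1,2\}$, and suppose that $q=q'$ if $\nu=2$.
\end{center}

We write $t=q\tau$, $\Lambda=\lambda/q$, $t'=q'\tau$, $\Lambda'=\lambda/q'$, $\Theta'=\Theta(F')$, and $\kappa=q/q'$. The coordinates of $\Z^9$ are named $c_1,a_1,c_2,a_2,\gamma_1,\ldots,\gamma_5$. The {\it cone} is given by $0\le a_k\le\Lambda c_k$ for $k=1,2$. A set $W\subset\Z^9$ is {\it admissible} if the following hold.
\begin{itemize}
\item All points of $W$ lie in the cone and satisfy $c_1,c_2\le t$, $\ \gamma_1,\ldots,\gamma_5\in[0,K^6]$, and $c_1+c_2\equiv\gamma_1\pmod q$.
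\item If $\nu=1$, then $c_2=0$ on $W$. If $\nu=2$, then $W$ has points with $(c_1,c_2)=(t,0)$ and with $(c_1,c_2)=(0,t)$.
\end{itemize}
We show that a model of an admissible set is linear outside a small set of terms. A term $x$ equipped with vectors $w_{x,i}$ is called {\it standard of class $k$} if, for all $i\ne\beta(x)$, the vector $w_{x,i}$ lies in the cone and has $c_k=\kappa$, $c_{3-k}=0$, and $\gamma_1=\ldots=\gamma_5=0$.

\begin{lemma}\label{4.1}
If an admissible set $W$ has a model over $F'$, then it has one with a partition $X=X_1\uplus X_2\uplus X_3$, where $|X_1\cup X_2|\le K^{26}$, and with vectors $w_{x,i}\in\frac1{q'}\Z^9$ for $x\notin X_1$, where $w_{x,\beta(x)}=0$, such that the following hold.
\begin{enumerate}
\item[(a)] $\|q'p_{x,i}-\iota(q'w_{x,i})\|\le K^{106}$. If $\xi$ and $\xi'$ are balanced and agree on $X_1$, then $\Phi(\xi)-\Phi(\xi')=\sum_{x\notin X_1}(w_{x,\xi(x)}-w_{x,\xi'(x)})$.
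\item[(b)] For $x\in X_3$, each $w_{x,i}$ lies in the cone and has $\gamma_1=\ldots=\gamma_5=0$ and $c_1+c_2\in\kappa\Z$. The numbers $j_k(x)=\kappa^{-1}\max_ic_k(w_{x,i})$, $k=1,2$, are integers, not both zero, and $\sum_{x\in X_3}j_k(x)\le t'$. If both are positive, then $c_2(w_{x,i})=0$ for some $i\ne\beta(x)$.
\item[(c)] For each $b\in I$ there is a homomorphism $\theta_b$ from a subgroup of $F'$ to $(\frac1{q'}\Z^9/\Z^9)^I$ with $\theta_b(h_x)=(w_{x,i}+\Z^9)_{i\in I}$ for all $x\in X_3$ of base color $b$.
\item[(d)] Whenever $X_3$ has standard terms of class $k$ and base color $b$, there are a subgroup $V_{k,b}\subset F'$ and an epimorphism $\chi_{k,b}\colon V_{k,b}\to\Z/q'\Z$ with $\chi_{k,b}(h_x)=1$ for all these terms. Moreover, $X_2$ contains $s+1$ disjoint sets of standard terms of class $k$ and base color $b$, each of which has all elements of $V_{k,b}$ as subset sums. For $b\ne b'$ we have $V_{k,b}\cap V_{k,b'}\subset\ker\chi_{k,b'}$.
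\end{enumerate}
\end{lemma}

\begin{proof}
If $s=1$, we may assume that $\beta$ is constant, since interchanging the two colors at a term $x$ and replacing $h_x$ by $-h_x$ gives an equivalent model. To {\it move} a set of terms to $i$ means to give them the color $i$, starting from $\beta$ unless we say otherwise. Moving terms of one color with sum zero in $F'$ preserves balance.

\smallskip
{\it Step 1.} Apply Lemma \ref{2.2} with $L=q'$ to the terms of each base color, and let $X_1$ be the union of the sets $X_0$. For $x\notin X_1$ there are disjoint sets $Z_1,\ldots,Z_{q'}\subset X_1$ of base color $\beta(x)$, each with sum $-h_x$ and with fewer than $D$ elements. Let $\xi_l$ arise by moving $\{x\}\cup Z_l$ to $i$, and $\xi_*$ by moving $\bigcup_lZ_l$ to $i$. These colorings are balanced, and $q'p_{x,i}=\sum_lp(\xi_l)-p(\xi_*)$. We define
\[
q'w_{x,i}=\sum_l\Phi(\xi_l)-\Phi(\xi_*).
\]
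The first part of (a) follows from \eqref{e3}. For the second part, split the zero-sum family $(g_{x,\xi(x)}-g_{x,\xi'(x)})_x$ into minimal ones. This reduces us to colorings that differ in at most $D$ terms. Then $q'$ times the difference of the two sides is an integer vector $z$ with entries at most $K^{600}$ in absolute value and with $\|\iota(z)\|\le K^{111}$, so $z=0$ by \eqref{e2}. Note also that $q'w_{x,i}$ satisfies $c_1+c_2\equiv\gamma_1\pmod q$.

\smallskip
{\it Step 2.} Call $x\notin X_1$ idle if all $w_{x,i}$ vanish. Apply Lemma \ref{2.2} with $L=2D$ to the idle terms of each base color, put the sets $X_0$ into $X_2$, and delete all other idle terms, that is, fix them at their base color. We still have a model of $W$. Indeed, in a balanced coloring we can return sets of idle terms with $\sum g_{x,\xi(x)}=0$ to their base colors until fewer than $D$ idle terms are moved. Each moved term $x$ that was deleted can then be replaced by a subset with sum $h_x$ of a set $Z_l$ not used so far. By (a), the value of $\Phi$ does not change.

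\smallskip
{\it Step 3.} We put the following terms into $X_2$. In each case we argue separately for each pair of colors, the present one and the target, and use (a).

First, the terms with some $w_{x,i}$ on which one of the forms $a_k$, $\Lambda c_k-a_k$, $\gamma_j$ is negative. There are fewer than $D$ for each form and pair of colors, since otherwise moving a zero-sum subset would lead out of $W$.

Second, the terms with some $\gamma_j(w_{x,i})>0$. There are fewer than $D(K^6+1)$ for each $j$ and pair of colors, since each zero-sum subset raises $\gamma_j$ by a positive integer.

Third, if $\nu=2$, choose for $k=1,2$ a balanced $\xi^k$ whose value has $(c_k,c_{3-k})=(t,0)$, and take the terms for which $\xi^k(x)$ does not maximize $c_k(w_{x,i})$ or does not minimize $c_{3-k}(w_{x,i})$. The first argument, started from $\xi^k$, applies to these.

Finally, for each $k$, group the remaining terms by their base color and by a color maximizing $c_k(w_{x,i})$, and take fewer than $D$ terms from each group so that the rest has sum zero. Moving the rests shows that $\kappa\sum j_k(x)\le t$. The terms which are left satisfy (b). For $\nu=2$, the integrality of $j_k(x)$ and the last claim of (b) are seen at the color $\xi^k(x)$.

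\smallskip
{\it Step 4.} For each $b$, apply Lemma \ref{2.2} with $L=1$ to the elements $(h_x,(w_{x,i}+\Z^9)_i)$ of the remaining terms of base color $b$, and put $X_0$ into $X_2$. A set of such terms with sum zero in $F'$ can be moved to any $i$, so its vectors $w_{x,i}$ have an integral sum. Hence the subgroup generated by the elements outside $X_0$ is the graph of a homomorphism $\theta_b$.

\smallskip
{\it Step 5.} For each $k$ and $b$, apply Lemma \ref{2.2} with $L=s+1$ to the elements $(h_x,1)\in F'\oplus\Z/q'\Z$ of the remaining standard terms of class $k$ and base color $b$, and put $X_0$ into $X_2$. The terms left over form $X_3$. If a balanced coloring moves exactly $u$ terms, all standard, then $\kappa u\in q\Z$, so $q'\mid u$. As in Step 4, the generated subgroup is therefore the graph of a homomorphism $\chi_{k,b}\colon V_{k,b}\to\Z/q'\Z$.

Let $b\ne b'$ and $h\in V_{k,b}\cap V_{k,b'}$. Then $s\ge2$, so there is a third color $i$. Choose disjoint sets $Z,Z''$ of base color $b$ with sums $(h,\chi_{k,b}(h))$ and $-(h,\chi_{k,b}(h))$, and a set $Z'$ of base color $b'$ with sum $(h,\chi_{k,b'}(h))$, all consisting of standard terms. Moving $Z$ to $b'$ and $Z'\cup Z''$ to $i$ gives a balanced coloring. Hence $\chi_{k,b'}(h)=0$.

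\smallskip
Step 2 contributes at most $8(s+1)K^{24}$ terms to $X_1\cup X_2$ and the other steps at most $K^{20}$, so $|X_1\cup X_2|\le K^{26}$.
\end{proof}

Consider such a model. By (b) we have $|X|\le K^{82}$. The {\it type} of $x\in X_3$ is the tuple $(h_x,\beta(x),(w_{x,i})_i)$. Let $X_1\cup X_2\subset X^*\subset X$. The {\it record} of $X^*$ consists of the list of all $(h_x,\beta(x),(p_{x,i})_i)$ with $x\in X^*$ and of the maps $\theta_b$ and $\chi_{k,b}$. There are at most $2^{K^3}$ possibilities for an entry of the list. There are at most $2^{K^4}$ for each map, because its graph is a subgroup of a group of order at most $2^{K^2}$. So there are at most $2^{K^{30}}$ records with $|X^*|\le K^{26}$, and at most $2^{K^{35}}$ with $|X^*|\le2K^{31}$.

For a coloring $\eta$ of $X^*$, there is by \eqref{e2} at most one $\zeta(\eta)\in\frac1{q'}\Z^9$ with entries at most $K^{510}$ in absolute value and $\|q'p(\eta)-\iota(q'\zeta(\eta))\|\le K^{200}$. The partial map $\zeta$ depends only on the record. If $\xi$ is balanced, then \eqref{e3}, (a), and (b) show that $\zeta$ is defined at $\xi|_{X^*}$ and that
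\begin{equation}\label{e5}
\Phi(\xi)=\zeta(\xi|_{X^*})+\sum_{x\notin X^*}w_{x,\xi(x)}.
\end{equation}
Thus {\it $W$ is determined by the record of $X^*$ and the multiset of types of the other terms}.

\begin{lemma}\label{4.2}
Fix a record of $X_1\cup X_2$, set $\omega=\sum_{k,b}|V_{k,b}|/|F'|$, and let $R\in\N_0$. The number of possible multisets of types of $X_3$ with at least $R$ non-standard members is at most
\[
2^{-R}e^{2}\,(\Theta'/t')^{\nu t'}e^{\omega t'}.
\]
\end{lemma}

\begin{proof}
We give a type the cost $j=j_1+j_2$. The total cost is at most $\nu t'$. Set $z=t'/\Theta'$. Then $\Lambda'\ge K^{399}$, $z\Lambda'^s\le K^{81}$, and $|F'|z\Lambda'^s\le K^{82}$. The number in question is at most
\[
2^{-R}z^{-\nu t'}\prod_{\text{standard}}(1-z)^{-1}\prod_{\text{non-standard}}(1-2z^{j})^{-1},
\]
where the products run over the types allowed by Lemma \ref{4.1}.

Given $h_x$, $\beta(x)$, and $i$, the coordinate $a_k(w_{x,i})$ lies in a prescribed coset of $\Z$, and $c_k(w_{x,i})$ lies in a prescribed coset of $\kappa\Z$. For $c_k$ we use (b) if $\nu=1$, and (c) together with $\kappa=1$ if $\nu=2$. So the pair $(c_k,a_k)$ has one possible value if $j_k=0$, at most $\Lambda'+2$ if $j_k=1$, and at most $4j^2\Lambda'$ in general.

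By (d) there are at most $\omega\Theta'(1+1/\Lambda')^s$ standard types, and $\omega\le4$ by Lemma \ref{2.3}. Hence the first product is at most $e^{\omega t'+1}$. It remains to show that $\sum z^j\le1/4$ over the non-standard types, for then the second product is at most $2$.

A non-standard type of cost $1$ has $w_{x,i}=0$ for some $i\ne\beta(x)$, so there are at most $2s(s+1)|F'|(\Lambda'+2)^{s-1}$ of them. By the last claim of (b), there are at most $s(s+1)|F'|(\Lambda'+2)^{2s-1}$ types with $j_1=j_2=1$. These two kinds contribute at most $K^{166}/\Lambda'$. Every other type has $j>m$, where $m\in\{1,2\}$ is the number of nonzero $j_k$. For given $j$ and $m$ the contribution is at most
\[
(j+1)(s+1)|F'|(4j^2\Lambda')^{ms}z^j\le2K^{164}\big(10^4K^{81}/\Lambda'\big)^{j-m},
\]
since $16j^4(j+1)\le10^{4(j-m)}$. The sum of all contributions is less than $1/4$.
\end{proof}

\begin{proposition}\label{4.3}
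If $\nu=1$, then at most $e^{\tau(E_\lambda(F')+3)}$ admissible sets have a model over $F'$.
\end{proposition}

\begin{proof}
Lemma \ref{2.3} gives $\omega t'\le t'+2\tau$. Apply Lemma \ref{4.2} with $R=0$ and sum over the at most $2^{K^{30}}$ records.
\end{proof}

\section{A random construction and the proof of the Main Result}\label{5}

\begin{proposition}\label{5.1}
Let $F$ and $F'$ be nontrivial small groups of exponents $q$ and $q'$, and let $q\mid\lambda$. Suppose that every set which is constructible over $F$ has a model over $F'$.
\begin{enumerate}
\item $E_\lambda(F)\le E_\lambda(F')+4$.
\item If $q=q'$ is not prime and $|F|\ge|F'|$, then $F\cong F'$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the notation of Section \ref{4}, with $\nu=1$ for 1. and $\nu=2$ for 2. Write $F=\langle f_0\rangle\oplus F_0$ with $\ord(f_0)=q$, and $F_0=\langle f_1\rangle\oplus\ldots\oplus\langle f_\ell\rangle$ with $\ell\in[1,K]$, where $f_j=0$ is allowed. Let $\pi_j\colon F_0\to\langle f_j\rangle$ be the projections. We construct a set $W$ from the following terms. We list the weights $w_{x,i}$ for $i\in[1,s]$, and coordinates which are not mentioned are zero.
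\begin{itemize}
\item For $k\in[1,\nu]$ and $y\in[1,t]$, a {\it random term} of class $k$ with element $f_0+u_{k,y}$ and with $(c_k,a_k)=(1,a_{k,y,i})$. The $u_{k,y}\in F_0$ and the {\it labels} $a_{k,y,i}\in[1,\Lambda]$ are uniform and independent.
\item $q$ terms with element $-f_0$ and with $(\gamma_1,\gamma_2)=(1,i)$.
\item For all $j,l\in[1,\ell]$, $2q$ terms with element $-f_l$ and with $(\gamma_3,\gamma_4,\gamma_5)=(1,m,m^2)$, where $m=2j+1$ if $l=j$ and $m=2j$ otherwise.
\item One term with $(\gamma_3,\gamma_4,\gamma_5)=(1,0,0)$ whose element makes the total sum zero. This element lies in $F_0$, because $q\mid t$.
\end{itemize}
The set $W$ is constructible and admissible. Indeed, the terms of nonzero color have sum zero, and the $f_0$-component gives $c_1+c_2\equiv\gamma_1\pmod q$. To get $(c_k,c_{3-k})=(t,0)$, give the color $1$ to all random terms of class $k$ and to suitable terms of the third kind.

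We call a point of $\Z^9$ {\it $j$-readable} if $\gamma_5-(4j+1)\gamma_4+2j(2j+1)\gamma_3=0$, and define its {\it reading} as $((\gamma_4-2j\gamma_3)f_j,\gamma_2)$. Since $(m-2j)(m-2j-1)\ge0$ for all integers $m$, a coloring gives a $j$-readable point if and only if all terms of the last two kinds with nonzero color have $m\in\{2j,2j+1\}$. In that case $\gamma_4-2j\gamma_3$ counts those with $l=j$.

Let $c\in\{1,2\}$, and consider the points of $W$ with $(c_k,c_{3-k})=(c,0)$. The construction gives the following.
\begin{enumerate}
\item[(R)] Their coordinates $a_k$ are the sums of $c$ labels of distinct random terms of class $k$, and for each $j$ every such sum occurs at a $j$-readable point. If $c<q$, then a $j$-readable point in which these terms $y$ have the colors $i_y$ has the reading $\sum_y(\pi_j(u_{k,y}),i_y)$.
\end{enumerate}
For the second entry of the reading, note that in each nonzero color the number of terms $-f_0$ is congruent modulo $q$ to the number of random terms. The two numbers are equal, as there are only $q$ terms $-f_0$ and $1\le c<q$.

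With probability at least $1-2(st)^4/\Lambda\ge0.9$ we have
\begin{enumerate}
\item[(G1)] In each class the labels are distinct, and a sum of two labels, equal or not, determines its summands.
\end{enumerate}
If (G1) holds, then $W$ determines the random terms of each class up to order. Indeed, (R) with $c=1$ gives every label together with its color $i$ and its element $u_{k,y}$, and (R) with $c=2$ tells which labels belong to the same term. A random term has $\Theta(F)$ possible values, and $t!\le et(t/e)^t$. So an event of probability at least $1/2$ on which (G1) holds yields at least
\begin{equation}\label{e6}
\frac12\Big(\frac{\Theta(F)^t}{t!}\Big)^\nu\ge\frac{e^{\nu\tau E_\lambda(F)}}{15t^2}
\end{equation}
distinct sets $W$.

\smallskip
1. Compare \eqref{e6} with Proposition \ref{4.3}.

\smallskip
2. Assume to the contrary that $F\not\cong F'$. We have $\kappa=1$, $t'=t$, and $\Lambda'=\Lambda$, and we set
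\[
\mathcal M=(e\Theta'/t)^{2t}=e^{2\tau E_\lambda(F')}\le e^{2\tau E_\lambda(F)}\qquad\text{and}\qquad R=K^{75}.
\]
For a record with $|X^*|\le2K^{31}$ and for $g\in(F')^I$, let $\mathcal Z(g)$ be the set of all existing $\zeta(\eta)$ with $g(\eta)=-g$. A {\it test set} is a set of the form
\[
\{a+a_1(\zeta)\mid\zeta\in\mathcal Z(g),\ c_1(\zeta)=c,\ c_2(\zeta)=0\},
\]
for some such record and some $g$, where $c\in\{1,2\}$ and $a\in\frac1q\Z$ with $0\le a\le\Lambda$. There are at most $2^{K^{36}}$ test sets, and they do not depend on the random choices. Let $A_1$ be the set of labels of class $1$, and $A_2$ the set of sums of two labels of distinct terms of class $1$. We impose two more conditions.
\begin{enumerate}
\item[(G2)] Every test set which is contained in $A_1\cup A_2$ has at most $R$ elements.
\item[(G3)] No coset of a proper subgroup of $F_0$ contains $u_{1,y}$ for more than $0.6\,t$ indices $y$.
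\end{enumerate}

Condition (G3) fails with probability at most $K|F_0|e^{-t/50}$, by McDiarmid's inequality and since it suffices to consider maximal subgroups. For (G2), set $u=K^{37}$ and fix $2u^2$ elements of a given test set with more than $R$ elements. Suppose that they lie in $A_1\cup A_2$. Then they define $2u^2$ distinct edges on the $st$ label positions and one extra vertex with label $0$, and these edges include a forest with $u$ edges. A given forest has prescribed edge sums with probability at most $\Lambda^{-u}$. So our supposition has probability at most $(2u^2(st+1)^2/\Lambda)^u\le2^{-u}$. Summing over the test sets, we see that (G1), (G2), and (G3) hold together with probability at least $1/2$.

By \eqref{e6} we obtain at least $\mathcal M/(15t^2)$ sets $W$. For each of them we fix a construction satisfying (G1)--(G3) and a model as in Lemma \ref{4.1}. We count these sets in two cases.

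\smallskip
\noindent CASE 1: $X_3$ has at least $K^{31}$ non-standard terms, or for some $k$ the family $(V_{k,b})_b$ does not consist of $F'$ alone.

Since $q$ is not prime, Lemma \ref{2.3} gives $\omega\le2$ always, and $\omega\le15/8$ under the second alternative. By Lemma \ref{4.2}, this case comprises at most $2^{K^{30}}e^2(2^{-K^{31}}+e^{-t/8})\mathcal M<\mathcal M/(30t^2)$ sets.

\smallskip
\noindent CASE 2: $X_3$ has fewer than $K^{31}$ non-standard terms, and for $k=1,2$ all its standard terms of class $k$ have one base color $b_k$, with $V_{k,b_k}=F'$.

Let $X^*$ be the union of $X_1\cup X_2$ and the non-standard terms of $X_3$, so $|X^*|\le 2K^{31}$.

\begin{enumerate}
\item[{\bf A3.}] If $\xi$ is balanced, then $\zeta(\xi|_{X^*})$ lies in the cone.
\end{enumerate}

{\it Proof of {\bf A3}.} Let $k\in\{1,2\}$, and consider the $s+1$ sets of standard terms of class $3-k$ from Lemma \ref{4.1}(d). Starting from $\xi$, return their terms and all terms outside $X^*$ to the base colors. For each $i\ne b_{3-k}$, move a subset of a separate one of these sets to $i$, so that the $i$th entry of $g$ vanishes. This is possible since $V_{3-k,b_{3-k}}=F'$. The entries of $g$ always have sum zero, so the resulting coloring $\xi'$ is balanced. By Lemma \ref{4.1}(a) and \eqref{e5}, the point $\Phi(\xi')\in W$ has the same coordinates $c_k$ and $a_k$ as $\zeta(\xi|_{X^*})$. \qed(Proof of {\bf A3})

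\smallskip
Let $x_1,\ldots,x_T$ be the terms of class $1$ outside $X^*$, so $T\le t$. An {\it option} is a pair $(x_l,i)$ with $i\ne b_1$, and its label is $a_1(w_{x_l,i})$. There are at most $st$ options. For $g\in(F')^I$, let $\rho_j(g)$ be the set of readings of the $j$-readable points of $\mathcal Z(g)\cap\Z^9$ with $c_1=a_1=c_2=a_2=0$.

Fix $i_0\ne b_1$. For $h\in F'$ let $\widehat h\in(F')^I$ have $h$ in position $i_0$, $-h$ in position $b_1$, and $0$ elsewhere. Define $\Psi\colon F'\to F_0\oplus\Z$ by $\Psi(h)=(v,i)$ if $\rho_j(\widehat h)=\{(\pi_j(v),i)\}$ for all $j$, and by $\Psi(h)=0$ if there is no such pair. Taking for $i_0$ the least color different from $b_1$, we ensure that $\Psi$ depends only on the record of $X^*$.

\begin{enumerate}
\item[{\bf A4.}] The terms $x_1,\ldots,x_T$ have at least $t-R$ distinct types, and $h_{x_1},\ldots,h_{x_T}$ satisfy (a) and (b) of Lemma \ref{2.4} with $A_0=F_0$.
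\end{enumerate}

{\it Proof of {\bf A4}.} Let $\xi$ be balanced and let $\Phi(\xi)$ have $(c_1,c_2)=(c,0)$ with $c\in\{1,2\}$. By \eqref{e5} and {\bf A3}, $\xi$ moves no term of class $2$ outside $X^*$ and uses at most $c$ options. If it uses exactly $c$, then $\zeta(\xi|_{X^*})$ has $c_1=a_1=c_2=a_2=0$.

Let $c=1$. The elements of $A_1$ which arise without an option form a test set, so there are at most $R$ of them by (G2). By (R), for each $j$, every other element of $A_1$ is the label of an option $(x,i)$ with $\rho_j(g_{x,i})\ne\emptyset$. As $|A_1|=st$, there are at least $t-R$ distinct types, and the labels of the options are distinct after discarding at most $R$ options. Moreover, all but at most $KR$ options are {\it good}, in the sense that $\rho_j(g_{x,i})\ne\emptyset$ for all $j$. Each element of $\rho_j(g_{x,i})$ is the reading of a $j$-readable point of $W$ with $(c_1,c_2)=(1,0)$ whose coordinate $a_1$ is the label of $(x,i)$. So by (R) and (G1), the label of a good option is some $a_{1,y,i'}$, and
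\begin{equation}\label{e7}
\rho_j(g_{x,i})=\{(\pi_j(u_{1,y}),i')\}\quad\text{for all }j.
\end{equation}
By (G3), at most $0.6\,t+(K+1)R<0.7\,T$ of the values $\Psi(h_{x_l})$ lie in a set $C_0\times\{i'\}$ as in Lemma \ref{2.4}. This is (b).

Let $c=2$. The elements of $A_2$ which arise with at most one option lie in at most $st+1$ test sets contained in $A_2$, so there are at most $(st+1)R$ of them. For each $j$, every other element of $A_2$ is the sum of the labels of two options $(x,i)$, $(x',i')$ with $x\ne x'$ and $\rho_j(g_{x,i}+g_{x',i'})\ne\emptyset$. There are at most $s^2\binom t2=|A_2|$ pairs of options with $x\ne x'$. Hence, for all but at most $K(st+1)R$ of them, $\rho_j(g_{x,i}+g_{x',i'})$ is nonempty for every $j$. If in addition both options are good, then (R) and (G1) show that its only element is the sum of the two readings in \eqref{e7}. We apply this with $i=i'=i_0$. The number of pairs $l<l'$ with $\Psi(h_{x_l}+h_{x_{l'}})\ne\Psi(h_{x_l})+\Psi(h_{x_{l'}})$ is thus at most $K(st+1)R+KRt\le K^{78}t$. Since $t\ge K^{80}$, (a) follows. \qed(Proof of {\bf A4})

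\smallskip
Fix the record of $X^*$, and set $F_0'=\ker\chi_{1,b_1}$ and $C=\chi_{1,b_1}^{-1}(1)$. Since $\exp(F')=q$, we have $F'\cong C_q\oplus F_0'$. As $|F_0'|\le|F_0|$ and $F\not\cong F'$, there is no epimorphism $F_0'\to F_0$. A standard type of class $1$ is given by an element of $C$ and one of at most $(\Lambda+1)^s$ choices of labels. A multiset with at least $t-R$ distinct members has at least $(t-R)!$ orderings. By {\bf A4} and Lemma \ref{2.4}, the number of possible multisets of types of class $1$ is therefore at most
\[
\sum_{T=t-R}^{t}\frac{e^{-T/20000}\big(|C|(\Lambda+1)^s\big)^T}{(t-R)!}\le e^{-t/40000}\Big(\frac{e\Theta'}{t}\Big)^t .
\]
Here we used $|C|\Lambda^s=\Theta'$ and $(t-R)!\ge t^{-R}(t/e)^t$. In class $2$ we choose at most $t$ members from at most $\Theta'(1+1/\Lambda)^s$ types, which gives at most $e(e\Theta'/t)^t$ multisets. So CASE 2 comprises at most $2^{K^{35}}e^{1-t/40000}\mathcal M<\mathcal M/(30t^2)$ sets.

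\smallskip
The two cases together give fewer than $\mathcal M/(15t^2)$ sets, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1.1}]
Let $\mathcal L(G')=\mathcal L(G)$. By Proposition \ref{2.1}, $G'$ is finite of exponent $n$ and contains $C_n^s$, so $G'\cong F'\oplus C_n^s$ with $\exp(F')\mid n$. By Proposition \ref{2.1}.2, we may assume that $F$ and $F'$ are nontrivial. Set $K_1=\lfloor n^\varepsilon\rfloor$ and $K_2=K_1^{85}$. For large $n_0$, the standing assumptions of Section \ref{3} hold, and $F$ is small, both for $K=K_1$ and for $K=K_2$. For each subgroup $F_1\subset F'$ we have $\mathcal L(F_1\oplus C_n^s)\subset\mathcal L(G)$. So by Proposition \ref{3.2}, every set which is constructible over $F_1$ has a model over $F$.

We first show that $\exp(F')\le K_2$, and for this we take $K=K_1$ and $\lambda=K^{400}$. Assume that $h\in F'$ has order greater than $K^{85}$. For $A\subset[1,K^{85}]$ with $|A|\ge2$, take for each $a\in A$ a term with element $h$ and weight $(c_1,a_1)=(0,a)$. Add a term with element $-h$ and weight $(1,0)$, and a term with element $-(|A|-1)h$ and weight $(2,0)$. These weights are used for all nonzero colors, and the other coordinates are zero. With $\Sigma=\sum_{a\in A}a$, the constructed set is
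\[
\{(0,0),(3,\Sigma)\}\cup\{(1,a),(2,\Sigma-a)\mid a\in A\}.
\]
It determines $A$, and it is admissible for $q=\nu=1$. Hence at least $2^{K^{85}-1}$ admissible sets have a model over $F$. Since $E_\lambda(F)\le K^3$, this contradicts Proposition \ref{4.3}.

From now on let $K=K_2$. If $\mathsf r(F')>K$, choose a subgroup $F_1\subset F'$ of rank $K$, which is small, and set $\lambda=\exp(F_1)K^{400}$. Then $E_\lambda(F_1)\ge\log|F_1|\ge K\log2$, whereas $E_\lambda(F)\le K_1^4$. This contradicts Proposition \ref{5.1}.1. Thus $F'$ is small, and Propositions \ref{3.2} and \ref{5.1} apply to $F$ and $F'$ in either order.

Let $q=\exp(F)$ and $q'=\exp(F')$. We have $|E_\lambda(F)-E_\lambda(F')|\le4$ both for $\lambda=qq'K^{400}$ and for $\lambda=10^4qq'K^{400}$. Between these two values, $E_\lambda(F)-E_\lambda(F')$ changes by $(q-q')s\log10^4$. As $\log10^4>8$, we get $q=q'$. If $q$ is prime, then one of $G$ and $G'$ embeds in the other, and Proposition \ref{2.1}.2 gives $G\cong G'$. Otherwise, Proposition \ref{5.1}.2, applied with a group of the larger order in the first place, gives $F\cong F'$ and hence $G\cong G'$.
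\end{proof}

\end{document}
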